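\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,times,fullpage}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\title{Sharp Bounds for On-Line Balancing of Random Inputs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Independent uniform vectors $v_t\in\{-1,+1\}^n$ are revealed one at a time. Each must be signed at once, and all $T$ partial sums should be small in $L^\infty$. We show that the best achievable bound is asymptotic to
\[(\pi/2)^{3/2}\sqrt n+2\sqrt{\log T\cdot\log\Big(1+\frac{\log n}{\log(2+n^{-1}\log T)}\Big)}\]
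whenever $T/n\to\infty$ and $\log T\le\gamma^n$ for a fixed $\gamma<4$. In particular, the $O(\sqrt n)$ bound of Bansal and Spencer can be maintained for $\exp(\Theta(n/\log\log n))$ rounds and no longer. The optimal failure probability in their $n$-round theorem is $\exp(-\Theta(n/\log\log n))$.
\end{abstract}

\section{Introduction}

Vectors $v_1,v_2,\ldots$, independent and uniform in $\{-1,+1\}^n$, are shown to Carole one at a time. She must give $v_t$ a sign $x_t$ before seeing $v_{t+1}$, and she may use private coins. Her position after $t$ rounds is
\[P_t=x_1v_1+\ldots+x_tv_t.\]
Bansal and Spencer \cite{BS}, whose names for the players we borrow, gave a strategy with $|P_n|_\infty=O(\sqrt n)$ except with probability $\exp(-\Omega(n^{1-2/p}))$, for a fixed parameter $p$ (they take $p=4$). They also obtained $O(\sqrt n)$ at any single prescribed later time. We ask Carole to do well at \emph{all} times, and study
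\[V^*=V^*(n,T)=\max_{t\le T}|P_t|_\infty .\]

Our main result is the asymptotic value of this game. With natural logarithms, set $K_*=(\pi/2)^{3/2}=1.968\ldots$ and
\begin{equation}\label{R}
R=R(n,\lambda)=K_*\sqrt n+2\sqrt{\lambda\Lambda},\qquad
\Lambda=\log\Big(1+\frac{\log n}{\log(2+\lambda/n)}\Big).
\end{equation}
Let $T/n\to\infty$ and $\log T\le\gamma^n$, with $\gamma<4$ fixed. Then with high probability Carole can achieve $V^*\le(1+o(1))R(n,\log T)$, and with high probability every strategy has $V^*\ge(1-o(1))R(n,\log T)$. This is Theorem \ref{main}. For the original $n$-round game and any fixed $K>K_*$, the least possible probability of $|P_n|_\infty>K\sqrt n$ is $\exp(-\Theta(n/\log\log n))$. This is Corollary \ref{cor}.

The two terms of $R$ have different causes. The first is the narrowest box in which Carole can hold the bulk of the coordinates against typical inputs. The second comes from rare runs of vectors on which her choice of sign is useless. During such a run a shrinking group of coordinates breaks away from the bulk.

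\subsection{Four Horizons}

$T$ proportional to $n$. For Gaussian inputs, Fiedler, Jackson, Lacker and Niles-Weed \cite{FJLN} identified the limit of the optimal \emph{terminal} value $|P_T|_\infty/\sqrt n$ through a control problem, and bounded it above by $K_*$. Jo and Lee \cite{JL} extended the limit to other entry distributions, including random signs. Our upper bound holds in this range, but we do not claim that its constant is sharp there.

$T$ up to exponential. Altschuler and Tikhomirov \cite{AT} obtained $V^*=O(\sqrt n)$ for $\log T=O(n/\log^{2+\eta}n)$, with failure probability $\exp(-\Omega(n/\log^{2+\eta}n))$. A result of Hmadi, as quoted in \cite[Section 1.2]{W2}, gives $O(\sqrt n+\sqrt{\log T}\log\log T)$, which reaches $\log T=O(n/\log^2n)$. These are the best earlier bounds that we know, and they hold for every input sequence fixed in advance. For random inputs and $\log T\le n\log n$, the value \eqref{R} is asymptotic to $K_*\sqrt n+2\sqrt{\log T\log\log n}$.

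$T$ beyond exponential. For $\log T=n^a$ with $a>1$, the value is asymptotic to $2\sqrt{\log T\cdot\log(a/(a-1))}$. Once $\log\log T\gg\log n$ it is asymptotic to $2\sqrt{\log T\log n/\log\log T}$. Wengiel \cite{W2} studied long horizons for random $s$-sparse vectors, and left open the joint dependence on $s$ and $T$. We settle the dense signed case $s=n$ in the range above.

$T$ infinite. By alternating signs on each pair $\pm v$, Carole keeps $V^*\le2^{n-1}$ forever, and B\'ar\'any \cite{Bar} showed that exponential growth is unavoidable. So our condition on $\gamma$ cannot be relaxed beyond $4$. We do not determine how the value levels off near $\log T=4^n$. Nor do we claim that our strategy runs in polynomial time.

\subsection{Equivalent Views}

{\bf Chips.} As in \cite{BS}, coordinate $i$ of $P_t$ is the position of a chip on a line. Each round proposes a random direction for every chip, and Carole accepts all the directions or reverses them all.

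\noindent{\bf Survival.} Put walls at $\pm K\sqrt n$, with $K$ fixed. Theorems \ref{upper} and \ref{lower} say that for $K<K_*$ some chip crosses a wall within $O(n)$ rounds in expectation. For $K>K_*$, optimal play lasts for
$\exp\big((\tfrac14(K-K_*)^2+o(1))\,n/\log\log n\big)$ rounds.

\subsection{Origins}
Our potential is a regularized maximum. Such potentials were developed for discrepancy by Pesenti and Vladu \cite{PV}, and used for random on-line inputs by Wengiel \cite{W1}. We add a correction term, which can be seen as a fractional form of the alternating strategy from B\'ar\'any's games. Its analysis compares a sum of random signs with a sparser sum, by the method of Hal\'asz \cite{Hal} and Kahn, Koml\'os and Szemer\'edi \cite{KKS}.

The constant $K_*$, its link to Brownian motion conditioned to stay in an interval, and the idea of coupling the chips to independent copies of one process all appear in \cite{FJLN}. Our lower bound adapts Spencer's weight function for an adversarial Paul \cite{Spe}. That random inputs eventually imitate an adversary is observed in \cite{BS}, and is used quantitatively in \cite{W2}.

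\section{Carole's Strategy}\label{s:carole}

Fix $0<\eps<1/10$ and let $n$ be large. The letter $C$ denotes absolute constants. The symbols $O,\Omega,o$ may depend on $\eps$ but are uniform in $\lambda$, which plays the role of $\log T$. As $\Lambda\le\log\log n+1$, raising $\lambda$ to $\eps^2n/\log\log n$ adds at most $3\eps\sqrt n$ to $R$. So we assume $\lambda\ge\eps^2n/\log\log n$. Set
\[\theta=\sqrt{\lambda/\Lambda},\qquad b=\log\theta,\qquad r=\theta/\sqrt n .\]
Then $\lambda/\theta=\theta\Lambda=\sqrt{\lambda\Lambda}$, $r=\Omega(1/\log\log n)$ and $\log n\le3b$. Call the horizon \emph{short} if $\lambda\le n/\sqrt{\log\log n}$, and \emph{long} otherwise. In the short case $r=o(1)$, and in the long case $\sqrt n=o(R)$.

Let $c\le1/40$ be a small absolute constant. Put
\[\kappa=(c\eps)^{-2}\ \text{ (short)},\qquad \kappa=\big(\log(3+\min(r,n^{4/\eps}))\big)^{-2}\ \text{ (long)},\]
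and let $w_0=\kappa\theta/n$, $u_0=c\sqrt\kappa\,r$ and $Q_0=\kappa\log(1+u_0)$. Define
\[f(w)=\frac{2\bar w}{\theta}\log\big(1+c\sqrt{\theta\bar w}\big),\qquad \bar w=\max(|w|,w_0),\]
so that $nf(w_0)/2=Q_0$. Let $\psi,\chi$ be the even functions vanishing at $0$ with
\[\psi''(w)=\frac1{(1-2\eps)f(w)},\qquad \chi''(w)=b^{-2}e^{-|w|/b^2}.\]
Let $\xi^p\in\R^n$ have independent coordinates, equal to $+1$ and $-1$ with probability $p/2$ each, and to $0$ otherwise. With $p$ running over the powers of two in $[1/n,1]$, set
\[\Gamma(W)=\frac\theta{b^3}\sum_p\frac1p\,\E\,\chi(W\cdot\xi^p),\qquad \Psi(W)=\sum_i\psi(W_i)+\Gamma(W).\]
As $|\chi'|\le1$, we have
\begin{equation}\label{grad}|\nabla\Gamma|_\infty\le C\theta/b^2.\end{equation}
The potential is
\[\Phi(Z)=\max_{|W|_1\le\theta}\big(W\cdot Z-\Psi(W)\big).\]
The maximizer $W=W(Z)$ is unique, and we call it the \emph{weight vector}. Note that $\Phi(0)=0$ and that $\Phi$ is $\theta$-Lipschitz in $L^\infty$.

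For a long horizon the strategy is this. At position $Z$, on seeing $v$, Carole picks $x$ with $x\,W\cdot v=-|W\cdot v|$, taking $x=1$ in a tie. Short horizons need one more device, given in Section \ref{s:short}.

\subsection{Rough Analysis}
This subsection is motivation only. Suppose that $m$ leading chips share the weight equally, so $|W_i|=\theta/m$. A round changes $\Phi$ by about $-|L|+Q$, where $L=W\cdot v$ and $Q\approx\frac m2 f(\theta/m)=\log(1+c\theta/\sqrt m)$. If $L$ were Gaussian, $\E e^{-|L|}$ would be about $\sqrt m/\theta$, which cancels $e^Q$ at every scale $m$. Then $e^\Phi$ is a supermartingale, and $\Phi$ stays below $\lambda$ for about $e^\lambda$ rounds. Now $\Phi/\theta$ differs from the largest coordinate by about $\int dw/f(w)\approx\theta\Lambda$. This gives the bound $\lambda/\theta+\theta\Lambda=2\sqrt{\lambda\Lambda}$.

But $L$ need not look Gaussian. If $W=(\theta/2,\theta/2,0,\ldots,0)$, then $L=0$ half the time. The term $\Gamma$ repairs this. It is strongly curved at those $W$ for which $L$ is too often small. Curvature of $\Psi$ is flatness of $\Phi$, so at such $W$ most of $Q$ disappears.

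\subsection{Analysis}

\begin{theorem}\label{upper}
For every $\eps>0$, all large $n$ and every $\lambda\ge1$, Carole has a strategy such that for all $T$,
\[\Pr\big[V^*(n,T)>(1+\eps)R(n,\lambda)\big]\le Te^{-\lambda}.\]
\end{theorem}

It is enough to prove this with $1+C\eps$ in place of $1+\eps$. We need two properties of $\Phi$.

\begin{lemma}\label{range}
There is an absolute constant $C_0$ such that for every $Z$:
\begin{enumerate}
\item $\theta|Z|_\infty\le\Phi(Z)+\lambda+C_0\eps\theta R$.
\item If $|W|_1<\theta$, then $\Phi(Z)\le C_0\eps\theta R$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{drift}
Suppose that $|W|_1=\theta$. If the horizon is short, suppose also that $|W|_2\ge80Q_0$. Then Carole's sign satisfies $\E\exp(\Phi(Z+xv)-\Phi(Z))\le1$.
\end{lemma}

These give the theorem for long horizons. Put $Z_t=P_t$ and $D=\exp(C_0\eps\theta R+\theta)$. A round that starts with $|W|_1<\theta$ ends with $e^\Phi\le D$. So $e^{\Phi(Z_t)}+(T-t)D$ is a nonnegative supermartingale for $t\le T$, with initial value at most $2TD$. By the maximal inequality, $\Phi$ stays below $\lambda+\log(4D)$ except with probability $Te^{-\lambda}/2$. Lemma \ref{range} then gives
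\begin{equation}\label{Zbound}
\max_{t\le T}|Z_t|_\infty\le2\sqrt{\lambda\Lambda}+C\eps R.
\end{equation}

\paragraph{Proving Lemma \ref{range}.}
Put $\ell=\log(1+u_0)\le b$. We first check that
\begin{equation}\label{param}
\log\Big(1+\frac{\log(n/\kappa)}{2\ell}\Big)\le(1+o(1))\Lambda\qquad\text{and}\qquad\frac\theta\ell\le C\eps R.
\end{equation}
In all cases $\log(n/\kappa)\sim\log n$.

Suppose $\lambda\le n\log n$. Then $\Lambda\sim\log\log n$ and $u_0=\Omega(1/\log\log n)$, which gives the first bound. For the second, $\theta/\ell\le\theta+\theta/u_0$ and $\theta=o(R)$. The quantity $\theta/u_0$ equals $\eps\sqrt n$ in the short case, and is $O(\sqrt n\log(3+r))=O(\sqrt n+\theta)=o(R)$ in the long case.

Suppose $\lambda>n\log n$, and put $L=\log(\lambda/n)$. As $\Omega(1/L)\le\Lambda\le\log\log n+1$, we have $2\log r=L-\log\Lambda\sim L$, and so $2\ell\sim L$. This gives the first bound. The second follows from $\ell\Lambda=\Omega(\min(L,\log n))\to\infty$.

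Now substitute $u=c\sqrt{\theta w}$ and use $\frac1{u\log(1+u)}\le\frac1{(1+u)\log(1+u)}+\frac1{u^2}$. We get
\[\int_0^\theta\frac{dw}{f(w)}=\frac\theta{2\ell}+\theta\int_{u_0}^{c\theta}\frac{du}{u\log(1+u)}\le\frac{2\theta}\ell+\theta\log\frac{\log(1+c\theta)}\ell.\]
Since $1+c\theta\le(1+u_0)\sqrt{n/\kappa}$, \eqref{param} gives $\psi'(\theta)\le\theta\Lambda+C\eps R$. With \eqref{grad}, we obtain $\Psi(\pm\theta e_i)\le\lambda+C\eps\theta R$. Testing $\pm\theta e_i$ in the definition of $\Phi$ proves part 1.

If $|W|_1<\theta$, then $Z=\nabla\Psi(W)$. As $\Gamma\ge0$ and $w/f(w)\le\theta/(2\ell)$,
\[\Phi(Z)\le\sum_i\int_0^{|W_i|}w\psi''(w)\,dw+W\cdot\nabla\Gamma(W)\le C\theta^2/\ell.\]
Part 2 follows from \eqref{param}. \qed

\paragraph{Notation.}
The rest of the section proves Lemma \ref{drift}. Fix $Z$ and its weight vector $W$. Let $W_J$ be the restriction of $W$ to $J\subseteq[n]$, and set
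\[q_i=(1-\eps)f(W_i),\qquad Q(J)=\tfrac12\sum_{i\in J}q_i,\qquad Q=Q([n]),\qquad k=\lfloor\theta^{\eps/4}\rfloor.\]
The function $y\mapsto\log(1+c\sqrt y)$ is concave and vanishes at $0$. Jensen's inequality with weights $|W_i|/\theta$ therefore gives
\begin{equation}\label{jensen}
Q(J)\le Q_0+(1-\eps)\sum_{i\in J}\frac{|W_i|}\theta\log\big(1+c\sqrt{\theta|W_i|}\big)\le Q_0+(1-\eps)\log(1+c|W_J|_2).
\end{equation}
In the short case $Q_0=O(r)=o(1)$. In the long case with $k<n$, we have $Q_0\le\log(1+cr)/\log^2(3+r)\le\min(1,r)/80$ for $c$ small. If $k\ge n$, then $Q_0=o(b)$. So in every case
\begin{equation}\label{Qmax}Q\le(1-\eps/2)b.\end{equation}

\begin{lemma}\label{step}
Let $H=\diag(1/q_i)+\frac12\nabla^2\Gamma(W)$. If $|\Delta|_\infty\le2$, then
\[\Phi(Z+\Delta)-\Phi(Z)\le W\cdot\Delta+\tfrac12\Delta^\top H^{-1}\Delta\le W\cdot\Delta+\tfrac12\sum_iq_i\Delta_i^2.\]
\end{lemma}
\begin{proof}
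For a convex $F$ write $D_F(z)=F(W+z)-F(W)-z\cdot\nabla F(W)$. Let $W+z$ be the weight vector at $Z+\Delta$. Optimality of $W$ gives $z\cdot(Z-\nabla\Psi(W))\le0$, so
\[\Phi(Z+\Delta)-\Phi(Z)-W\cdot\Delta\le z\cdot\Delta-D_\Psi(z).\]
On $[-\theta,\theta]$ the function $f$ is $(3b/\theta)$-Lipschitz. Hence $\psi''\ge1/q_i$ at points of this interval within $\sigma q_i$ of $W_i$, where $\sigma=\eps\theta/(3b)$. Obtain $y$ from $z$ by clipping each $z_i$ to $[-\sigma q_i,\sigma q_i]$. By convexity and \eqref{grad},
\[D_\Psi(z)\ge\sum_i\frac{y_i^2}{2q_i}+D_\Gamma(y)+\Big(\sigma-\frac{C\theta}{b^2}\Big)|z-y|_1.\]
The last coefficient exceeds $2$, so
\[z\cdot\Delta-D_\Psi(z)\le y\cdot\Delta-\sum_i\frac{y_i^2}{2q_i}-D_\Gamma(y).\]
We may assume that the right side is positive. Then $\sum y_i^2/q_i\le4|y|_1$, and Cauchy--Schwarz gives $|y|_1\le8Q\le8b$. So on the segment from $W$ to $W+y$, each $\chi''(W\cdot\xi)$ changes by a factor at most $e^{8/b}\le2$. Thus $D_\Gamma(y)\ge\frac14y^\top\nabla^2\Gamma(W)y$, and the right side is at most $y\cdot\Delta-\frac12y^\top Hy\le\frac12\Delta^\top H^{-1}\Delta$. The second inequality of the lemma holds because $H\succeq\diag(1/q_i)$.
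\end{proof}

Set
\[\rho=\E e^{-|W\cdot v|},\qquad \cE=\E\exp\big(\tfrac12v^\top H^{-1}v-|W\cdot v|\big).\]
By Lemma \ref{step} it suffices to show $\cE\le1$, and we know that $\cE\le e^Q\rho$. We use three standard facts.

\begin{lemma}\label{tools}
Let $0\ne w\in\R^n$ and let $v$ be uniform in $\{-1,+1\}^n$.
\begin{enumerate}
\item (Paley--Zygmund) $\Pr[|w\cdot v|\ge|w|_2/2]\ge3/16$.
\item (Erd\H{o}s \cite{Erd}) If $m$ coordinates of $w$ exceed $1$ in absolute value, then $w\cdot v$ lies in any given unit interval with probability at most $C/\sqrt m$.
\item (Berry--Esseen) The distribution function of $w\cdot v/|w|_2$ is within $|w|_\infty/|w|_2$ of the standard normal one. In particular, $\E|w\cdot v|\sim\sqrt{2/\pi}\,|w|_2$ when $|w|_\infty=o(|w|_2)$.
\end{enumerate}
\end{lemma}

Let $J_0=\{i:|W_i|\le1\}$. The three facts give, in order,
\begin{equation}\label{rho}
\rho\le e^{-\min(1,|W|_2)/20},\qquad \rho\le C/\sqrt{n-|J_0|},\qquad \rho\le C/|W_{J_0}|_2,
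\end{equation}
where for the last we condition on the signs outside $J_0$. The next lemma says that $\Gamma$ removes the large weights from $Q$.

\begin{lemma}\label{absorb}
Suppose $\rho\ge1/\theta$. Let $a=\max(2b^2,\theta^{-1+\eps/2}\rho^{-2})$ and $I=\{i:|W_i|>a\}$. If $k\ge n$, then $\cE\le\rho+o(1)$. Otherwise $\cE\le(1+o(1))\,e^{Q(I^c)}\rho+o(1)$.
\end{lemma}

\begin{proof}[Proof (Lemma \ref{drift})]
Note that $|W|_2\ge r$. So if $k<n$, the hypothesis and our bounds on $Q_0$ give $Q_0\le\min(1,|W|_2)/80$.

If $|W|_2\le1$, then $k<n$ and \eqref{jensen} gives $Q\le|W|_2/20$, so $e^Q\rho\le1$ by \eqref{rho}. If $\rho<1/\theta$, then $e^Q\rho\le1$ by \eqref{Qmax}. We may thus assume $1/\theta\le\rho\le e^{-1/20}$. By Lemma \ref{absorb} we may also assume $k<n$, and it remains to bound $e^{Q(I^c)}\rho$ away from $1$. There are two cases.
\begin{enumerate}
\item $\rho\le\theta^{-1/2+\eps/4}$. Then $|W_{I^c}|_2\le\sqrt{\theta a}\le2b\,\theta^{\eps/4}/\rho$. By \eqref{jensen}, $e^{Q(I^c)}\rho\le Cb\,\theta^{\eps/4}\rho^\eps=o(1)$.
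\item $\rho>\theta^{-1/2+\eps/4}$. Then $a=2b^2$, and $n-|J_0|\le C\theta^{1-\eps/2}$ by \eqref{rho}. Each coordinate of $I^c\setminus J_0$ adds $O(b^3/\theta)$ to the sum in \eqref{jensen}, so together they add $o(1)$. Hence
\[e^{Q(I^c)}\rho\le e^{1/80+o(1)}(1+c|W_{J_0}|_2)\rho\le e^{1/80+o(1)}\big(e^{-1/20}+Cc\big).\]
This is bounded away from $1$ when $c$ is small.\qedhere
\end{enumerate}
\end{proof}

\paragraph{Proving Lemma \ref{absorb}.}
We have
\[\nabla^2\Gamma(W)=\frac\theta{b^5}\sum_pM_p,\qquad M_p=\frac1p\,\E\big[e^{-|W\cdot\xi^p|/b^2}\xi^p(\xi^p)^\top\big].\]
The dense term $M_1$ handles the $k$ largest weights. The sparse terms handle the rest of $I$, through the following claim, which we prove last.

\begin{claim}\label{eig}
Let $\mu_1\le\ldots\le\mu_n$ be the eigenvalues of $H$. Then $\mu_j=\Omega(\theta\rho\sqrt j/b^6)$ for $b^3\le j\le|I|$.
\end{claim}

Delete from $H$ the rows and columns of the $\min(k,n)$ largest $q_i$, and call the result $H'$. Let $A$ be $H'^{-1}$ padded with zeros, and let $N=H^{-1}-A$. The form $v^\top H^{-1}v$ is the maximum of $2y\cdot v-y^\top Hy$, and $v^\top Av$ is the same maximum over $y$ vanishing on the deleted coordinates. So $N\succeq0$. Also $\tr(HN)=\min(k,n)$. As $H\succeq\theta M_1/(2b^5)$,
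\[\E\big[e^{-|W\cdot v|}v^\top Nv\big]\le\tr(M_1N)\le2b^5k/\theta.\]
Now use $e^{s+t}\le e^s+te^{s+t}$ together with $\frac12v^\top H^{-1}v\le Q$. We get
\begin{equation}\label{split}
\cE\le\E\exp\big(\tfrac12v^\top Av-|W\cdot v|\big)+e^Qb^5k/\theta,
\end{equation}
and the last term is $o(1)$ by \eqref{Qmax}. If $k\ge n$, then $A=0$ and we are done.

Otherwise $\|A\|\le2b/k$, since every remaining $q_i$ is at most $2Q/k$, and $\tr A\le2b$. For $B\succeq0$ with $\|B\|<1$ and a standard Gaussian vector $g$,
\[\E e^{v^\top Bv/2}=\E e^{g\cdot B^{1/2}v}\le\E e^{g^\top Bg/2}=\det(\mathrm{Id}-B)^{-1/2}.\]
Take $B=b^2A$ and apply H\"older's inequality with exponent $b^2$. The first term of \eqref{split} is then at most
\[e^{\frac12\tr A+o(1)}\rho^{1-1/b^2}=(1+o(1))\,e^{\frac12\tr A}\rho.\]
By interlacing, the $j$-th smallest eigenvalue of $H'$ is at least $\mu_j$. Also $1/\mu_j$ is at most the $j$-th largest $q_i$. Split the trace into the ranges $j<b^3$, $b^3\le j\le|I|$ and $j>|I|$. By Claim \ref{eig},
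\[\tr A\le b^3\|A\|+O\Big(\frac{b^6\sqrt{|I|}}{\theta\rho}\Big)+2Q(I^c).\]
As $|I|\le\theta/a\le\theta^{2-\eps/2}\rho^2$, the first two terms are $o(1)$. \qed

\begin{proof}[Proof (Claim \ref{eig})]
Let $p$ be the power of two in $[16b/j,32b/j)$. Then $1/n\le p\le1/4$ and $pb\le1$. Let $s$ be a Cauchy variable of scale $b^{-2}$, so that $\E e^{\mathrm isy}=e^{-|y|/b^2}$. Define
\[g_i=1-\cos(sW_i),\quad g(s)=\sum_ig_i,\quad \phi_i=1-pg_i,\quad \phi(s)=\prod_i\phi_i,\quad \rho_p=\E\phi(s).\]
Then $\phi_i\ge1/2$ and $e^{-2pg}\le\phi\le e^{-pg}$.

We first bound $\rho_p$ from below. We have
\[\rho\le\E e^{-|W\cdot v|/(2b^2)}=\E\prod_i\cos(sW_i/2)\le\E e^{-g(s)/4}.\]
Since $\rho\ge1/\theta$, the set $S=\{s:g(s)\le8b\}$ has probability at least $\rho-\theta^{-2}\ge\rho/2$. As $\sqrt{2g(s)}$ is the Euclidean norm of $(e^{\mathrm isW_i}-1)_i$, we have $|\sqrt{g(s+s')}-\sqrt{g(s')}|\le\sqrt{g(s)}$.

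Each $i\in I$ has $|W_i|>2b^2$, so the mean of $g$ over $[0,b^{-2}]$ is at least $|I|/2\ge8b/p$. Let $h=\lceil(pb)^{-1/2}\rceil$. By continuity there are $s_0,\ldots,s_{h-1}\in[0,b^{-2}]$ with $\sqrt{g(s_l)}=3l\sqrt{8b}$. The translates $S+s_l$ are disjoint, and on them $g\le72bh^2\le288/p$. A shift by at most $b^{-2}$ changes the density of $s$ by a factor at most $3$. Therefore
\[\rho_p\ge e^{-576}h\rho/6=\Omega(\rho\sqrt j/b),\]
and in particular $\log(1/\rho_p)<2b$.

Next put $\sigma_i=\sin(sW_i)/\phi_i$. The matrix $p^{-1}\E_\xi[e^{\mathrm isW\cdot\xi^p}\xi^p(\xi^p)^\top]$ has diagonal entries $\phi\,(1-g_i)/\phi_i\ge\phi\,(1-2g_i)$ and off-diagonal entries $-p\phi\,\sigma_i\sigma_l$. So it is $\succeq\phi\,(\mathrm{Id}-E_s)$, where
\[E_s=\diag(2g_i)+p\,\sigma\sigma^\top\succeq0,\qquad \tr E_s\le2g+8pg\le\frac4p\log\frac1\phi.\]
Averaging over $s$ gives $M_p\succeq\rho_p(\mathrm{Id}-E)$ with $E=\E[\phi E_s]/\rho_p$. By concavity of $t\log(1/t)$,
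\[\tr E\le\frac4p\log\frac1{\rho_p}<\frac{8b}p\le\frac j2.\]
So fewer than $j$ eigenvalues of $E$ exceed $1/2$. As $H\succeq\theta M_p/(2b^5)$, we conclude that $\mu_j\ge\theta\rho_p/(4b^5)$.
\end{proof}

\section{Short time horizon}\label{s:short}

For a short horizon, Lemma \ref{drift} leaves out the case $|W|_1=\theta$, $|W|_2<80Q_0$. We call a round that starts in this way \emph{crowded}. Carole now writes $P=Y+Z$, and applies the potential to $Z$ only. The vector $Y$ stays in a box of radius about $K_*\sqrt n$ and takes up most of the motion in crowded rounds.

\paragraph{A walk in an interval.}
Let $m=\lceil(K_*+\eps)\sqrt n\rceil$ and $\omega=\pi/(2m+1)$. As $\pi/(2K_*)=\sqrt{2/\pi}$, we have $\omega\sqrt n\le\sqrt{2/\pi}-\eps/3$. Let $\delta=\delta(\eps)>0$ be small. For integers $|y|\le m$ put
\[h_\pm(y)=\cos^2\big(\omega(y\pm\tfrac12)\big),\qquad d(y)=h_+(y)+h_-(y)+\delta.\]
Then $d(y)=1+\delta+\cos\omega\cos2\omega y$ and $h_+-h_-=-\sin\omega\sin2\omega y$.

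Let $\Pi_\pm$ be the kernel that moves $y$ to $y\pm1$ with probability $2h_\pm(y)/d(y)$, and otherwise stays put. This probability is at most $1$ since $\omega\le\delta$, and it is zero for a step out of $[-m,m]$. As $h_+(y)=h_-(y+1)$, the kernel $(\Pi_++\Pi_-)/2$ is reversible for the symmetric distribution
\[\nu(y)=\frac{d(y)}{(1+\delta)(2m+1)}.\]
The mean step of $\Pi_\pm$ is $\pm\alpha(y)+\beta(y)$, where $\alpha=1-\delta/d$ and $\beta=(h_+-h_-)/d$. Using $\sin^22\omega y\le d(y)(1-\cos\omega\cos2\omega y)$ and $\sum_y\cos2\omega y=0$, we get
\begin{equation}\label{walk}
\E_\nu\beta^2\le\omega^2,\qquad \E_\nu(1-\alpha)\le\delta,\qquad |\beta(y)|\le\omega/\delta.
\end{equation}

\paragraph{Strategy.}
Chip $i$ carries a distribution $\nu_i$ on $\{-m,\ldots,m\}$, initially $\nu$. Let $Y_i$ be its mean and let $Z=P-Y$. Initially $Y=Z=0$. Carole always chooses $x$ from $W=W(Z)$ as before. If the round is not crowded, the $\nu_i$ do not change.

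In a crowded round she also draws an auxiliary vector. We use Marton's inequality \cite{Mar}: a distribution on $\{-1,+1\}^n$ with relative entropy $\mathcal D$ from uniform can be coupled to the uniform distribution with expected Hamming distance at most $\sqrt{n\mathcal D/2}$. Given the past, $xv$ takes each value with probability at most $2^{1-n}$, so $\mathcal D\le\log2$. Carole can thus draw $\zeta\in\{-1,+1\}^n$ that is \emph{exactly uniform} given the past, and that differs from $xv$ in at most $\sqrt n$ places on average. She replaces each $\nu_i$ by $\nu_i\Pi_{\zeta_i}$.

Write $\alpha_i,\beta_i$ for the means of $\alpha,\beta$ under $\nu_i$ before this update. Then $Y_i$ changes by $\alpha_i\zeta_i+\beta_i\in[-1,1]$, and $Z_i$ changes by
\[\Delta_i=xv_i-\alpha_i\zeta_i-\beta_i\in[-2,2].\]

\paragraph{Analysis.}
Call the state \emph{good} if $(\sum\beta_i^2)^{1/2}\le\sqrt{2/\pi}-\eps/4$ and $\sum(1-\alpha_i)\le2\delta n$. The successive vectors $\zeta$ are independent and uniform (if they run out, extend the sequence with fresh ones). So after any fixed number of updates, $\nu_1,\ldots,\nu_n$ are independent, each with expectation $\nu$. By \eqref{walk} and the inequalities of Jensen and Hoeffding, the state is then good except with probability $e^{-\Omega(n)}$.

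\begin{lemma}\label{crowd}
If $\delta$ is small enough, a crowded round starting from a good state has $\E\exp(\Phi(Z+\Delta)-\Phi(Z))\le1$.
\end{lemma}

This completes the proof of Theorem \ref{upper}. Stop the supermartingale of Section \ref{s:carole} at the first state that is not good. As $\lambda=o(n)$, such a state occurs before time $T$ with probability at most $Te^{-\lambda}/2$. So \eqref{Zbound} holds except with probability $Te^{-\lambda}$, and $|Y|_\infty\le m$ always.

\begin{proof}[Proof (Lemma \ref{crowd})]
Here the constants in $O(\cdot)$ do not depend on $\delta$. We have $r\le|W|_2=O(r)$ and $r=o(1)$. By Lemma \ref{step}, the increase of $\Phi$ is at most $X=W\cdot\Delta+\frac12\sum q_i\Delta_i^2$.

For the linear part, obtain $W'$ from $W$ by zeroing the coordinates larger than $rn^{-1/4}$ in absolute value. Then $|W-W'|_1=O(rn^{1/4})=o(\theta)$, so $|W'|_2\ge(1-o(1))r$. By \eqref{walk}, $\sum(W_i-W_i')\beta_i=o(r)$. By Jensen's inequality and Lemma \ref{tools}, $\E|W\cdot v|\ge\E|W'\cdot v|\sim\sqrt{2/\pi}\,|W'|_2$. Since the state is good,
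\[\E\,W\cdot\Delta=-\E|W\cdot v|-\sum_iW_i\beta_i\le-(\eps/4-o(1))\,r.\]

For the quadratic part, $q_i\le2c\bar W_i^{3/2}/\sqrt\theta$ and $|\bar W|_2=O(r)$, so $|q|_{4/3}=O(rn^{-1/4})$. Also
\[\E|\Delta|_1\le2\sqrt n+\sum_i(1-\alpha_i)+\sum_i|\beta_i|\le3\delta n.\]
H\"older's inequality gives $\E\sum q_i\Delta_i^2\le|q|_{4/3}(2^7\E|\Delta|_1)^{1/4}=O(\delta^{1/4}r)$. For $\delta$ small we conclude that $\E X\le-\eps r/8$.

Finally, $Q=O(r)$ by \eqref{jensen}, so $|X|\le|W\cdot v|+|\sum W_i\alpha_i\zeta_i|+O(r)$. Both sums are subgaussian at scale $O(r)$. Hence $\E e^X\le1+\E X+O(r^2)\le1$.
\end{proof}

\section{Paul's lucky streaks}

We now show that a random Paul, who supplies the vectors, matches Carole's bound. Fix $1<\gamma<4$; constants may now depend on $\gamma$ as well as $\eps$. Apart from $R$, $\lambda$ and $\Lambda$, the parameters of the last two sections are no longer in use.

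\begin{theorem}\label{lower}
Let $\eps>0$, let $n$ be large and let $1\le\lambda\le\gamma^n$. From any position and against any strategy, with probability at least $e^{-\lambda}$ we have $|P_t|_\infty\ge(1-\eps)R(n,\lambda)$ at some time within the next $O(n)+\lambda$ rounds.
\end{theorem}

Again it is enough to obtain $1-C\eps$. First, typical inputs bring many chips to about $K_*\sqrt n$. Then a streak of unusual inputs pushes fewer and fewer of them further out.

\subsection{Reaching the wall}

\begin{lemma}\label{wall}
For all small enough $\delta>0$, with probability at least $1/2$ there is a time within $O(n)$ rounds at which at least $\delta n$ chips have $|P(i)|\ge(K_*-\eps)\sqrt n$.
\end{lemma}
\begin{proof}
Choose $\omega$ with $\sqrt{2/\pi}<\omega<\pi/(2(K_*-\eps))$. Let $U$ be smooth and compactly supported, with $U(y)=-\log\cos\omega y$ for $|y|\le K_*-\eps$. On this interval $U''=\omega^2+U'^2$. Put $F=\sum_iU(P(i)/\sqrt n)$ and $g=\nabla F$. Then $|g|_\infty=O(n^{-1/2})$, so Lemma \ref{tools} gives $\E|g\cdot v|\le\sqrt{2/\pi}\,|g|_2+o(1)$.

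While fewer than $\delta n$ chips are outside the interval, Taylor's theorem shows that the expected increase of $F$ under any strategy is at least
\[\tfrac12\big(\omega^2+|g|_2^2\big)-\sqrt{2/\pi}\,|g|_2-O(\delta)-o(1)\ \ge\ \tfrac12(\omega^2-2/\pi)-O(\delta)-o(1).\]
For small $\delta$ this exceeds a positive constant. As $|F|=O(n)$, optional stopping shows that the expected waiting time is $O(n)$. Now apply Markov's inequality.
\end{proof}

\subsection{One phase of a streak}
Fix $\delta$ as in Lemma \ref{wall}, so small that $2^{1-\delta}>\sqrt\gamma$. Fix an integer $j$ so large that a standard normal exceeds $(1-\eps)\sqrt{2j}+1$ with probability more than $3e^{-j}$.

\begin{lemma}\label{phase}
Let $\tau\le\gamma^n$ be a sufficiently large integer, and let $1\le m\le e^{-j}\delta n$. Suppose that at least $e^jm$ chips have $|P(i)|\ge d$, and that $m\ge\min(160\sqrt\tau,\,320R/\sqrt\tau)$. Then with probability at least $(C(1+\tau/m))^{-\tau/2}$ one of the following happens.
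\begin{enumerate}
\item After $\tau$ more rounds, at least $m$ chips have $|P(i)|\ge d+(1-\eps)\sqrt{2j\tau}$.
\item $m<160\sqrt\tau$, and $|P|_\infty>R$ at some time during these rounds.
\end{enumerate}
\end{lemma}
\begin{proof}
By symmetry the given chips have $P(i)\ge d$. Let $y_i$ be the displacement of chip $i$ since the phase began, and let $S_t$ be a simple random walk. Put $a=(1-\eps)\sqrt{2j\tau}$ and
\[\varphi(y)=\min\big(1,(y-a)_+/\sqrt\tau\big),\qquad g_t(y)=\E\,\varphi(y+S_{\tau-t})^2.\]
Then $g_{t+1}(y\pm1)=g_t(y)\pm h_t(y)$, where $h_t(y)=\frac12(g_{t+1}(y+1)-g_{t+1}(y-1))$. As $\varphi$ is $\tau^{-1/2}$-Lipschitz, Cauchy--Schwarz gives $h_t(y)^2\le4g_t(y)/\tau$.

By the central limit theorem, $3e^{-j}\le g_0(0)\le1$. So we can choose a set $I$ of at most $\delta n$ of the given chips such that $G_t=\sum_{i\in I}g_t(y_i)$ has $2m\le G_0\le3m$. Each round changes $G$ by $\pm h\cdot v$, where $h_i=h_t(y_i)$ on $I$ and $h_i=0$ elsewhere. Let $\eta=80/\sqrt\tau$ and $\eta_1=m/(2\tau)$. Then $|h|_\infty\le\eta/40$, and $|h|_2\le4\sqrt{m/\tau}$ as long as $G\le4m$. For every $z\ge\eta$ we have
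\begin{equation}\label{ball}
\Pr[|h\cdot v|\le z]\ge\tfrac1{20}\min(1,z/|h|_2).
\end{equation}
This follows from Chebyshev's inequality if $|h|_2\le z/2$, and from the Berry--Esseen bound otherwise.

Call a round \emph{lucky} if $|(h+u)\cdot v|\le\eta_1$, where the fixed vector $u$ is chosen as follows.

If $m\ge160\sqrt\tau$, that is $\eta_1\ge\eta$, take $u=0$. By \eqref{ball}, while $G\le4m$ a round is lucky with probability at least $\min(1,\sqrt{m/\tau})/C$.

Otherwise pick $k=\lfloor(1-\delta)n\rfloor$ coordinates outside $I$. Let $u$ equal $\eta/2,\eta/4,\ldots,\eta/2^k$ on them, and $0$ elsewhere. Then $u\cdot v$ is independent of $h\cdot v$, and is uniform on the midpoints of $2^k$ equal cells of $[-\eta,\eta]$. By the choice of $\delta$, these cells have length at most $\eta_1$. While $G\le4m$, \eqref{ball} shows that $|h\cdot v|\le\eta$ with probability at least $1/(20\sqrt m)$. Given this, the round is lucky with probability at least $\eta_1/(4\eta)$. The product is at least $\sqrt{m/\tau}/C$.

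In a lucky round, $G+u\cdot P$ changes by at most $\eta_1$, whichever sign Carole picks. If $u\ne0$ and $|P|_\infty\le R$ throughout, then $u\cdot P$ changes in total by at most $2\eta R\le m/2$. So as long as every round is lucky and the second outcome has not occurred, $|G_t-G_0|\le m$. Multiplying the conditional probabilities, with the stated probability either the second outcome occurs or $G_\tau\ge m$. In the latter case at least $m$ chips have $y_i>a$.
\end{proof}

\begin{proof}[Proof (Theorem \ref{lower})]
If $\lambda<\eps^2n/\log\log n$, Lemma \ref{wall} suffices. Otherwise $R=O(\sqrt{\lambda\Lambda})$, and we follow Lemma \ref{wall} by $J=\lfloor(1-\eps)(\log n)/j\rfloor$ phases. For $1\le i\le J$ put
\[m_i=\delta ne^{-ij},\qquad z_i=\log(2+\lambda/n)+C_1+ij.\]
Here $C_1=C_1(\delta)\ge2$ is chosen so that $C(1+\lambda/m_i)\le e^{z_i}$, with $C$ as in Lemma \ref{phase}. Let
\[\Sigma=\sum_{i=1}^J\frac j{z_i},\qquad \tau_i=\Big\lfloor\frac{2(\lambda-1)j}{\Sigma z_i^2}\Big\rfloor.\]
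Comparison with an integral gives
\[\Lambda\ge\Sigma\ge\log(1+Jj/z_1)\ge(1-\eps-o(1))\Lambda.\]
For the last step, both logarithms are $\sim\log\log n$ if $\lambda\le n\log n$; otherwise $z_1\sim\log(2+\lambda/n)$ and we use concavity.

The $\tau_i$ tend to infinity uniformly, and $\sum\tau_i\le\sum\tau_iz_i/2\le\lambda-1$. Also $R/\sqrt{\tau_i}=O(\Lambda z_i)=O(\log^2n)$, while $m_i\ge\delta n^\eps$. So Lemma \ref{phase} applies to each pair $(\tau_i,m_i)$ in turn. The wall is reached and all the phases succeed with probability at least $\frac12\exp(-\sum\tau_iz_i/2)\ge e^{-\lambda}$. On this event, either $|P|_\infty$ has exceeded $R$, or some chip ends at distance at least
\[(K_*-\eps)\sqrt n+(1-\eps)\sum_i\sqrt{2j\tau_i}=(K_*-\eps)\sqrt n+(1-\eps-o(1))\,2\sqrt{\lambda\Sigma}\ge(1-C\eps)R.\qedhere\]
\end{proof}

\subsection{The value of the game}

\begin{theorem}\label{main}
Fix $\eps>0$ and $\gamma<4$. Let $n\to\infty$, with $T/n\to\infty$ and $\log T\le\gamma^n$. Then Carole can achieve $V^*(n,T)\le(1+\eps)R(n,\log T)$ with probability $1-o(1)$. Under every strategy, $V^*(n,T)\ge(1-\eps)R(n,\log T)$ with probability $1-o(1)$.
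\end{theorem}
\begin{proof}
Multiplying $\lambda$ by $1\pm\eps$ changes $R$ by a factor within $1\pm C\eps$. For the upper bound, apply Theorem \ref{upper} with $\lambda=(1+\eps)\log T$.

For the lower bound, cut time into blocks and apply Theorem \ref{lower} to each, conditionally on the past. If $\log T\ge\log^2n$, take $\lambda=(1-\eps)\log T$. There are $T^{1-o(1)}$ blocks, and each succeeds with probability at least $T^{-1+\eps}$. If $\log T<\log^2n$, take $\lambda=1$. Then $R(n,1)\sim R(n,\log T)$, the number of blocks tends to infinity, and each succeeds with probability at least $1/e$.
\end{proof}

We end with the $n$-round game of \cite{BS}.

\begin{corollary}\label{cor}
Fix $K>K_*$, and let $p_n$ be the infimum over all strategies of $\Pr[|P_n|_\infty>K\sqrt n]$. Then
\[\Big(\frac{(K-K_*)^2}4-o(1)\Big)\frac n{\log\log n}\le\log\frac1{p_n}\le\Big(\frac{K^2}4+o(1)\Big)\frac n{\log\log n}.\]
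\end{corollary}
\begin{proof}
For $\lambda=\Theta(n/\log\log n)$ we have $\Lambda\sim\log\log n$. The first inequality is then Theorem \ref{upper} with $T=n$.

For the second, take $\lambda=(1+C\eps)K^2n/(4\log\log n)$. Run the phases from the proof of Theorem \ref{lower} in the last $\sum\tau_i\le\lambda$ rounds, starting with $d=0$ and using only $J=\lfloor(\log n)/(3j)\rfloor$ phases. We still have $\Sigma\sim\log\log n$. Now $m_i\ge\delta n^{2/3}\ge160\sqrt{\tau_i}$, so the second outcome of Lemma \ref{phase} is excluded. With probability at least $e^{-\lambda}$, therefore, $|P_n|_\infty\ge(1-\eps-o(1))\,2\sqrt{\lambda\Sigma}>K\sqrt n$.
\end{proof}

\end{document}
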